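\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathscr{F}}

\title{Small-gain theorems for stochastic feedback systems with multiplicative white noise: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Lv gave two small-gain theorems which provide a globally attracting random equilibrium for feedback systems on the nonnegative orthant with multiplicative white noise. We derive both from one observation. By Fatou's lemma, the lower and upper limits $a\le b$ of the output along pull-back trajectories are, coordinate by coordinate, values of the output function on the order interval $[\K a,\K b]$, where $\K$ is the input-to-state characteristic. When the output function has small derivatives, taking one expectation gives $a=b$. When it is sublinear and bounded away from zero, the least constant $c$ with $b\le ca$ must equal $1$. No fixed point theorem, part metric or ergodic theorem is needed. The proof frees the first theorem from monotonicity and yields a small-gain condition that does not depend on the noise. In the second theorem, the form of sublinearity must match the direction of monotonicity, and we show by examples that the statement is false otherwise.
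\end{abstract}

\section{Introduction}

This paper gives a short common proof of the two small-gain theorems of Jiang and Lv \cite{JL2} on the global stability of stochastic feedback systems. Results of this kind go back to Zames \cite{Z}. For monotone control systems, Angeli and Sontag \cite{AS} and Enciso and Sontag \cite{ES} deduced convergence of the closed loop from convergence of the iterates of a gain operator. Marcondes de Freitas and Sontag \cite{FS} carried this scheme over to random dynamical systems, and Jiang and Lv adapted it to additive \cite{JL1} and multiplicative \cite{JL2} white noise.

The proofs in \cite{JL2} enclose the pull-back trajectories between iterates of the gain operator and then apply Banach's fixed point theorem. For the first theorem this is done in an $\mathcal L^1$ space, and it requires several joint measurability results for the past $\sigma$-algebra. For the second it is done in the interior of the positive cone of $\mathcal L^\infty$ with the part metric. More recently, Lv \cite[Theorem 2.5 and Section 3.3]{Lv} obtained the convergence in the first theorem from an abstract Cauchy criterion. He verifies the criterion by two Gronwall estimates, Birkhoff's ergodic theorem and a proof that the resulting random bounds are tempered. His result also allows unbounded nonlinearities and noncooperative matrices. It rests on a small Lipschitz constant, so it does not give the second theorem.

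We neither iterate the gain operator nor estimate a rate of contraction of the flow. The lower and upper limits of the output already form what we call a trapped pair, and so do the minimum and maximum of two fixed points of the gain operator. Existence, uniqueness and attraction therefore all follow once the two members of a trapped pair are known to coincide. Under either set of hypotheses, this takes a few lines. Beyond the construction of the flow, the only tools are the theorems of Fatou and Fubini.

The ingredients have earlier sources. Inequality \eqref{fatou} below is, for a single trajectory, the starting point of \cite{JL1,JL2}, which follow \cite{FS}; we reprove it. The use of independence between past and future is taken from \cite{JL2}. Comparing upper and lower limits is the classical fluctuation method \cite{HHG,T}. The argument with a least constant is Krasnosel'skii's device for concave operators \cite{Kr}, and the gain from splitting off a positive constant is used in \cite{FS,JL2}. Our contribution is the reduction to trapped pairs, which makes the rest of the machinery unnecessary.

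One hypothesis needs a correction. As printed in the arXiv version of \cite{JL2}, the second theorem lets either of two sublinearity conditions accompany either direction of monotonicity. We prove it for the two matching combinations and give counterexamples for the other two.

Section 2 sets up the problem. Section 3 contains the reduction to trapped pairs. Section 4 proves the two theorems and gives the examples, and Section 5 closes with a brief discussion.

\section{Problem and preliminaries}

We study the It\^o equation
\begin{equation}\label{sde}
dX_t=[AX_t+h(X_t)]\,dt+\sum_{k=1}^d\sigma_kX_t\,dW_t^k,\qquad X_0=x\in\R^d_+,
\end{equation}
where the $\sigma_k$ are diagonal matrices. Here $W_t(\omega)=\omega(t)$ is the two-sided Wiener process on $\Omega=C_0(\R,\R^d)$, with the Borel $\sigma$-algebra $\F$ and Wiener measure $\mathbb P$. The shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ preserve $\mathbb P$, and $\F_-=\sigma\{W_t:t\le0\}$ is the past. Inequalities, minima, maxima and lower and upper limits of vectors are taken coordinatewise. We write $[p,q]=\{y:p\le y\le q\}$, and $y\gg0$ means that all $y_i>0$. For a matrix, $\|\cdot\|$ is the largest absolute value of an entry. We always assume the following.
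\begin{itemize}
\item[(A)] The off-diagonal entries of $A$ are nonnegative.
\item[(H$_0$)] $h\in C^1(\R^d_+,\R^d_+)$, and $h\le\Gamma$ for some $\Gamma\in\R^d_+$.
\end{itemize}
Hypothesis (H$_1$) of \cite{JL2} asks in addition that $h$ never vanish and be monotone (order-preserving) or anti-monotone (order-reversing).

We recall the standard construction of the flow; see \cite{A,C} for background. Let $D(t,\omega)=\exp\sum_k(\sigma_kW^k_t-\frac12\sigma_k^2t)$, a diagonal matrix with positive diagonal. By It\^o's formula, the substitution $X=DY$ turns \eqref{sde} into the ordinary differential equation
\[
\dot Y=D^{-1}ADY+D^{-1}h(DY).
\]
The right side is locally Lipschitz with linear growth, and its $i$th coordinate is nonnegative on the face $Y_i=0$ of $\R^d_+$. So for every $\omega$ we obtain a global solution $\varphi(t,\omega)x\in\R^d_+$ of \eqref{sde}. For $h=0$ we obtain the fundamental matrix $\Phi(t,\omega)$, which is invertible and has nonnegative entries. Both are jointly continuous and depend on $\omega$ only through $\omega|_{[0,t]}$. Since $D(t+s,\omega)=D(t,\theta_s\omega)D(s,\omega)$, both are cocycles: $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega)$, and likewise for $\Phi$.

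In particular, $\Phi(t,\cdot)$ is independent of $\F_-$ for $t\ge0$, while the pull-backs
\[
P_t(\omega)=\Phi(t,\theta_{-t}\omega),\qquad X^x_t(\omega)=\varphi(t,\theta_{-t}\omega)x
\]
are jointly continuous and $\F_-$-measurable. Variation of constants reads
\begin{equation}\label{voc}
X_t^x(\omega)=P_t(\omega)x+\int_0^tP_s(\omega)\,h\bigl(X^x_{t-s}(\theta_{-s}\omega)\bigr)\,ds .
\end{equation}

The stability assumption on the linear part is the following.
\begin{itemize}
\item[(L)] There are $\lambda>0$ and a random variable $R>0$ such that $\|\Phi(t,\omega)\|\le R(\omega)e^{-\lambda t}$ for $t\ge0$, and $\sup_{t\in\R}e^{-\gamma|t|}R(\theta_t\omega)<\infty$ for every $\gamma>0$.
\end{itemize}
As usual, this is required on a $\theta$-invariant set of full measure, to which we restrict $\Omega$. It implies, with $\mu=\lambda/2$, that
\begin{equation}\label{decay}
\sup_{t\ge0}e^{\mu t}\|P_t(\omega)\|<\infty .
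\end{equation}

An \emph{input} is a bounded measurable map $u:\Omega\to\R^d_+$. By \eqref{decay}, the \emph{input-to-state characteristic}
\[
\K u(\omega)=\int_0^\infty P_s(\omega)\,u(\theta_{-s}\omega)\,ds
\]
is finite. The map $\K$ is additive, positively homogeneous and order-preserving. The \emph{gain operator} is $\K^h=h\circ\K$. A \emph{fixed point} is an input with $u=h(\K u)$ a.s., and fixed points which agree a.s.\ are identified.

\begin{remark}\label{null}
If an event has probability one, then by Fubini's theorem so does the $\theta$-invariant set of $\omega$ such that $\theta_s\omega$ lies in the event for almost every $s\in\R$. Hence $u\le v$ a.s.\ implies $\K u\le\K v$ on an invariant set of full measure, and the same holds for equality.
\end{remark}

\section{Behaviour of pull-back trajectories}

In this section (A), (H$_0$) and \eqref{decay} are in force.

\begin{definition}
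A pair of inputs $a\le b$ is \emph{trapped} if, for almost every $\omega$ and every $i$, both $a_i(\omega)$ and $b_i(\omega)$ are values of $h_i$ on $[\K a(\omega),\K b(\omega)]$.
\end{definition}

\begin{lemma}\label{limits}
Let $B=[0,n]^d$, and put
\[
a=\liminf_{t\to\infty}\,\min_{x\in B}h(X^x_t),\qquad b=\limsup_{t\to\infty}\,\max_{x\in B}h(X^x_t).
\]
Then $(a,b)$ is an $\F_-$-measurable trapped pair. Moreover, for all $\omega$ and all sequences $t_k\to\infty$ and $x_k\in B$,
\begin{equation}\label{fatou}
\K a(\omega)\le\liminf_{k\to\infty}X^{x_k}_{t_k}(\omega)\le\limsup_{k\to\infty}X^{x_k}_{t_k}(\omega)\le\K b(\omega).
\end{equation}
\end{lemma}

\begin{proof}
By continuity, $t$ and $x$ may be restricted to rational values in the definitions of $a$ and $b$, so both are $\F_-$-measurable.

Put $(t,x)=(t_k,x_k)$ in \eqref{voc}. The first term tends to $0$ by \eqref{decay}. The integrand, extended by $0$ for $s>t_k$, lies between $0$ and the integrable function $P_s(\omega)\Gamma$. Since $P_s\ge0$, for fixed $s$ its lower limit is at least $P_s(\omega)a(\theta_{-s}\omega)$ and its upper limit is at most $P_s(\omega)b(\theta_{-s}\omega)$. Fatou's lemma gives \eqref{fatou}.

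Given $\omega$ and $i$, choose the sequences so that $h_i(X^{x_k}_{t_k}(\omega))\to a_i(\omega)$. By \eqref{fatou}, a subsequence of $X^{x_k}_{t_k}(\omega)$ converges to some $z\in[\K a(\omega),\K b(\omega)]$, and then $a_i(\omega)=h_i(z)$. The same argument applies to $b_i$.
\end{proof}

\begin{lemma}\label{reduction}
Let $\mathcal U$ be the class of all inputs, or the class of all $\F_-$-measurable inputs. Suppose that $a=b$ a.s.\ for every trapped pair in $\mathcal U$. Then $\K^h$ has a unique fixed point $u\in\mathcal U$, and on a $\theta$-invariant set of full measure
\begin{align}
&\lim_{t\to\infty}\varphi(t,\theta_{-t}\omega)x=\K u(\omega)\quad\text{uniformly for $x$ in bounded subsets of }\R^d_+,\label{conv}\\
&\varphi(t,\omega)\K u(\omega)=\K u(\theta_t\omega)\quad\text{for all }t\ge0.\label{equil}
\end{align}
On this set $\K u\ne0$ if $h$ never vanishes, and $\K u\gg0$ if $h\gg0$ everywhere.
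\end{lemma}

\begin{proof}
Let $u,v\in\mathcal U$ be fixed points, and put $a=\min(u,v)$, $b=\max(u,v)$. Then $\K u$ and $\K v$ lie in $[\K a,\K b]$, and a.s.\ each of $a_i,b_i$ equals $h_i(\K u)$ or $h_i(\K v)$. So $(a,b)$ is trapped, and $u=v$ a.s.

Now take the pair of Lemma \ref{limits}. Since $a=b$ a.s., the interval $[\K a,\K b]$ is a.s.\ a single point, and being trapped means that $a=h(\K a)$ a.s. Thus $u=a$ is a fixed point, and by uniqueness it does not depend on $n\in\mathbb N$. By Remark \ref{null}, on an invariant set of full measure we have $\K a=\K b=\K u$ for all $n$. There \eqref{fatou} gives \eqref{conv}. Letting $r\to\infty$ in the cocycle identity $\varphi(t,\omega)X^x_r(\omega)=X^x_{t+r}(\theta_t\omega)$ gives \eqref{equil}.

By Remark \ref{null} again, we may assume that on this set $u(\theta_{-s}\omega)$ is a value of $h$ for almost every $s$. The last assertion follows, because the nonnegative invertible matrix $P_s$ preserves both $\R^d_+\setminus\{0\}$ and $\operatorname{int}\R^d_+$.
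\end{proof}

\section{Stability and small-gain theorems}

It remains to check the hypothesis of Lemma \ref{reduction} for the two kinds of output function.

\subsection{Type one: output functions with bounded derivatives}

Let $N$ be the matrix with entries $N_{ij}=\sup_{\R^d_+}|\partial h_i/\partial x_j|$, and let $M=\|N\|$. The small-gain condition of \cite{JL2} is
\begin{itemize}
\item[(H$_2$)] $\E R<\infty$ and $Md^2\,\E R/\lambda<1$.
\end{itemize}
We do not need the further assumption of \cite{JL2} that $R$ be independent of $\F_-$.

\begin{theorem}[Small-gain Theorem I]\label{one}
Assume {\rm(A)}, {\rm(L)}, {\rm(H$_0$)} and {\rm(H$_2$)}. Then $\K^h$ has a unique fixed point $u$ in $\mathcal L^1(\Omega,\F_-,\mathbb P;[0,\Gamma])$, and $\K u$ is a globally attracting random equilibrium in the sense of \eqref{conv} and \eqref{equil}. If $h$ never vanishes, then $\K u\in\R^d_+\setminus\{0\}$ a.s.
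\end{theorem}

\begin{proof}
Let $(a,b)$ be an $\F_-$-measurable trapped pair, and put $f=b-a\ge0$. Two points of $[\K a,\K b]$ differ by at most $(\K f)_j$ in the $j$th coordinate, so the mean value theorem gives $f\le N\K f$ a.s. Take expectations. As $\theta_{-s}$ preserves $\mathbb P$ and $\Phi(s,\cdot)$ is independent of $f$,
\begin{equation}\label{mean}
\E f\le N\int_0^\infty\E[\Phi(s,\cdot)f]\,ds=NG\,\E f,\qquad\text{where}\quad G=\int_0^\infty\E\Phi(s,\cdot)\,ds .
\end{equation}
By (L), the entries of $G$ are at most $\E R/\lambda$. So the row sums of $NG$ are at most $Md^2\,\E R/\lambda<1$, which forces $\E f=0$. Thus $a=b$ a.s., and Lemma \ref{reduction} applies.
\end{proof}

The matrix $G$ can be computed, and this removes $R$ and $\lambda$ from the hypotheses. The following corollary is not needed for either theorem. We write $\rho$ for the spectral radius.

\begin{corollary}\label{free}
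Assume {\rm(A)} and {\rm(H$_0$)}. Suppose that all eigenvalues of $A$ have negative real part, that $M<\infty$, and that $\rho(-NA^{-1})<1$. Then the conclusions of Theorem \ref{one} hold for every choice of the diagonal matrices $\sigma_k$.
\end{corollary}

\begin{proof}
Taking expectations in the linear It\^o equation gives $\E\Phi(t,\cdot)=e^{At}$, so $G=-A^{-1}$. Then \eqref{mean} gives $\E f\le(NG)^k\E f\to0$ as $k\to\infty$. It remains to establish \eqref{decay} without (L).

Let $v=G\mathbf 1\gg0$, where $\mathbf 1=(1,\dots,1)^T$, and let $\mu=1/\max_iv_i$. Then $Av=-\mathbf 1\le-\mu v$, and $e^{Ar}\ge0$ yields $e^{Ar}v\le e^{-\mu r}v$ for $r\ge0$. In the identity $P_{t+r}(\omega)=P_t(\omega)P_r(\theta_{-t}\omega)$, the last factor has mean $e^{Ar}$ and is independent of $\omega|_{[-t,0]}$. So each coordinate of $e^{\mu t}P_tv$ is a continuous nonnegative supermartingale, and hence is a.s.\ bounded. This proves \eqref{decay} a.s. The same identity shows that the set where \eqref{decay} holds is invariant.
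\end{proof}

\begin{example}[Single loop systems]
Let $\alpha_i>0$ and $\tau_i\in\R$, let $g:\R_+\to\R_+$ be bounded and $C^1$, and consider
\[
dx_1=[g(x_d)-\alpha_1x_1]\,dt+\tau_1x_1\,dW^1_t,\qquad
dx_i=[x_{i-1}-\alpha_ix_i]\,dt+\tau_ix_i\,dW^i_t\quad(2\le i\le d).
\]
This includes the Goodwin, Othmer--Tyson and Griffith systems. Only the entry $N_{1d}$ of $N$ can be nonzero, and $G_{d1}=1/(\alpha_1\cdots\alpha_d)$. So Corollary \ref{free} applies whenever $\sup|g'|<\alpha_1\cdots\alpha_d$. For the rates $(8,9,10)$ this allows $\sup|g'|<720$, whereas the estimate of $\E R$ in \cite[Remark 4]{JL2} allows $\sup|g'|$ up to about $0.036$.
\end{example}

\subsection{Type two: output functions bounded away from zero}

A nonnegative map $g$ on $\R^d_+$ is \emph{sublinear} if $rg(x)\le g(rx)$ for all $x\in\R^d_+$ and $r\in[0,1]$. Reciprocals of vectors are taken coordinatewise.
\begin{itemize}
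\item[(H$_3$)] $\delta\le h\le\Gamma$ for some $\delta\gg0$, and for some $T>1$ one of the following holds:
\begin{itemize}
\item[(i)] $h$ is monotone and $h-\delta/T$ is sublinear;
\item[(ii)] $h$ is anti-monotone and $1/h-1/(T\Gamma)$ is sublinear.
\end{itemize}
\end{itemize}

\begin{theorem}[Small-gain Theorem II]\label{two}
Assume {\rm(A)}, {\rm(L)}, {\rm(H$_0$)} and {\rm(H$_3$)}. Then $\K^h$ has a unique fixed point $u$ in $\operatorname{int}\mathcal L^\infty_+(\Omega;\R^d)$. The random variable $\K u$ satisfies \eqref{conv} and \eqref{equil}, and $\K u\gg0$ a.s.
\end{theorem}

\begin{proof}
Let $(a,b)$ be a trapped pair. Then $\delta\le a\le b\le\Gamma$ a.s., so there is a least constant $c\ge1$ with $b\le ca$ a.s. By Remark \ref{null}, $\K b\le c\K a$ a.s. Hence any two points $y,z\in[\K a,\K b]$ satisfy $y\le cz$.

Put $\varepsilon=\min_i\delta_i/(T\Gamma_i)\in(0,1)$ and fix $i$. In case (i) let $g=h_i$ and $\eta=\delta_i/T$. In case (ii) let $g=1/h_i$ and $\eta=1/(T\Gamma_i)$. In both cases $g$ is monotone, $g-\eta$ is sublinear and $\eta\ge\varepsilon g$. Therefore
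\[
g(y)\le g(cz)\le\eta+c\,\bigl(g(z)-\eta\bigr)\le\bigl(c-\varepsilon(c-1)\bigr)\,g(z).
\]
Since $y$ and $z$ may be exchanged, in both cases the ratio of any two values of $h_i$ on $[\K a,\K b]$ is at most $c-\varepsilon(c-1)$. In particular $b\le(c-\varepsilon(c-1))a$ a.s. Minimality of $c$ gives $c=1$, that is, $a=b$ a.s.

Now apply Lemma \ref{reduction} to the class of all inputs. The fixed point takes values in $[\delta,\Gamma]$ a.s., so it lies in $\operatorname{int}\mathcal L^\infty_+(\Omega;\R^d)$.
\end{proof}

The hypothesis printed in \cite{JL2} does not tie the choice of sublinear map to the direction of monotonicity. The proof there passes from sublinearity to nonexpansiveness in the part metric, and this step needs the sublinear map to be monotone. In fact every nonnegative anti-monotone map $g$ is sublinear, since $rg(x)\le g(x)\le g(rx)$. So in the two unmatched combinations the sublinearity condition holds automatically, and the theorem fails.

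\begin{example}[The unmatched combinations]
Take $A=-I$ and $\sigma_k=0$, so that (A) and (L) hold.

For $d=1$, let $h(x)=6(1+x^2)/(11+x^2)$. This function is monotone with values in $[6/11,6]$, and $1/h-1/(6T)$ is sublinear. Yet $1$, $2$ and $3$ are all equilibria.

For $d=2$, let $h(x)=(g(x_2),g(x_1))$ with $g(s)=(11+s^2)/(3+3s^2)$. This map is anti-monotone and bounded, $h\ge\delta=(1/3,1/3)$, and $h-\delta/T$ is sublinear. Yet $(1,2)$ and $(2,1)$ are both equilibria.
\end{example}

\section{Discussion}

Both theorems express the same fact: the feedback loop cannot sustain a gap between the lower and upper limits of its output. The two proofs differ only in how the gap is measured, by $\E(b-a)$ in the first and by the essential supremum of $b_i/a_i$ in the second. Since Theorem \ref{two} is proved one coordinate at a time, it remains true when some coordinates of $h$ satisfy (i) and the others satisfy (ii).

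Jiang and Lv ask for good bounds on $\E R/\lambda$ in dimension at least two. Corollary \ref{free} does not compute that quantity, but it removes the need for it. Indeed, under (L) and (H$_2$) the matrix $G=\int_0^\infty e^{At}dt$ is finite and $\rho(NG)<1$, so the hypotheses of the corollary hold.

The threshold $1$ in the corollary cannot be raised. Suppose that $\rho=\rho(NG)\ge1$. By the Perron--Frobenius theorem, there is a nonzero $w\in[0,1]^d$ with $GNw=\rho w$. Let $h(x)=\rho^{-1}N\chi(x)$, where $\chi$ is a bounded $C^1$ function applied to each coordinate, with $0\le\chi'\le1$ and $\chi(s)=s$ on $[0,1]$. The derivatives of $h$ are bounded by the entries of $N$, and without noise every point $sw$ with $0\le s\le1$ is an equilibrium.

\end{document}
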